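# An elementary proof of Bouw's good reduction theorem for metacyclic Hurwitz curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouw proved that the Galois closure of the Hurwitz curve of metacyclic covers of type $(a_1,\dots,a_4)$ has good reduction if and only if $\sum a_i\ne 2m$. We give a short proof that uses no Jacobians, group schemes or deformation data. Bad reduction follows from Riemann–Roch on the projective line. Good reduction follows by writing down two equations in characteristic $p$.

## 1. Introduction

Let $p$ be an odd prime, let $m>1$ divide $p-1$, and put $k=\overline{\mathbb F}_p$. Fix a place of $\overline{\mathbb Q}\subset\mathbb C$ above $p$. For $\beta\in\frac1{p-1}\mathbb Z$, let $e(\beta)\in\mathbb F_p^\times$ be the reduction of $\exp(2\pi\sqrt{-1}\,\beta)$.

Let $\mu\subset\mathbb F_p^\times$ be the subgroup of order $m$. Let $N\cong\mathbb Z/p\rtimes\mathbb Z/m$ be the group of maps $z\mapsto\zeta z+b$ of $\mathbb F_p$ with *multiplier* $\zeta\in\mu$.

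Fix integers $0<a_i<m$, for $i=1,\dots,4$, with $m\mid\sum a_i$ and $\gcd(m,a_1,\dots,a_4)=1$. Put
$$\alpha_i=a_i/m,\qquad \zeta_i=e(\alpha_i).$$
Then $\zeta_i\neq1$, $\prod\zeta_i=1$ and $\sum\alpha_i\in\{1,2,3\}$.

The inner Hurwitz curve $H(\mathbf a)$ parametrizes the $N$-Galois covers of $\mathbb P^1$ branched at $0,t,1,\infty$ whose canonical inertia generators have multipliers $\zeta_1,\zeta_2,\zeta_3,\zeta_4$. It is a finite étale cover of the $t$-line $U=\mathbb P^1\setminus\{0,1,\infty\}$. Let $\varpi:\mathbb H\to\mathbb P^1$ be its Galois closure. This is the setting of [B1], with the branch points renumbered and the complex embedding chosen so that the root of unity $\chi(1)$ of [B1] is $e(1/m)$.

**Theorem** (Bouw [B1, Introduction and §4]). *The cover $\varpi$ has good reduction if and only if $a_1+a_2+a_3+a_4\neq2m$.*

### Previous proofs

Bouw works with an eigenspace in the $p$-torsion group scheme of the Jacobian of a cyclic cover. A theorem of Völklein [V1] relates this group scheme to $\varpi$. For $\sum a_i=m$ she uses Wewers's result on multiplicative reduction of metacyclic covers [W], and for $\sum a_i=3m$ she adds Cartier duality. For $\sum a_i=2m$ she uses her generic ordinarity theorem [B2], the connected–étale sequence and information about the monodromy group.

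Bouw and Wewers [BW] later determined the reduction of all three-point $\mathrm{SL}_2(p)$-covers for $p\ge5$. Their proof rests on the Raynaud–Wewers theory of stable reduction and lifting, and in part on [B1]. See Chen [C] for a recent application and a minor correction.

### What is new

The theorem is Bouw's; the contribution here is the proof. A $2\times2$ matrix calculation (§3) reduces the theorem to deciding whether a tame representation with six prescribed local eigenvalues exists in characteristic $p$. We decide this directly.

* If $\sum\alpha_i=2$, such a representation would give a rational function with more zeros than poles (§4).
* If $\sum\alpha_i=1$, we construct it from integrals of polynomials (§5). Its dual settles the case $\sum\alpha_i=3$.

To my knowledge, these two arguments have not been given for this theorem before. They replace all the specialized results listed above. The remaining inputs are textbook material: the braid description of Hurwitz spaces, Grothendieck's specialization theory, Hilbert 90 and Riemann–Roch on $\mathbb P^1$.

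We never determine the Galois group of $\varpi$, so small primes and Bouw's exceptional types need no separate treatment. Her further description of the stable model in the bad case is a separate result and is not treated here.

## 2. Specialization

Let $\mathcal O$ denote a sufficiently large finite extension of the Witt ring $W(k)$. A Galois cover of $U_{\overline{\mathbb Q}}$ has *good reduction* if it extends to a finite étale cover of $U_{\mathcal O}$.

This agrees with the definition in [B1], which asks that the stable reduction be separable. Indeed, separability makes the normalization of $\mathbb P^1_{\mathcal O}$ in the cover unramified over the generic point of the special fibre, hence étale over $U_{\mathcal O}$ by purity. Conversely, by Abhyankar's lemma, a finite étale cover of $U_{\mathcal O}$ compactifies to a tame cover of smooth curves in which the points over $0,1,\infty$ are disjoint sections. That cover is the stable model.

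Let $\Pi$ be the profinite fundamental group of $U(\mathbb C)$, based at a point of the interval $(0,1)$. It is free on the standard loops $\gamma_0,\gamma_1$. Put $\gamma_\infty=(\gamma_0\gamma_1)^{-1}$. Let $\Pi^{\rm t}$ be the tame fundamental group of $U_k$. We use the local parameters $\varepsilon_s=t-s$ for $s\in k$, and $\varepsilon_\infty=1/t$.

We need two standard facts from [SGA1, Exposé XIII, §2].

**(G1)** There is a surjection $\Pi\to\Pi^{\rm t}$ such that a Galois cover has good reduction exactly when its monodromy factors through $\Pi^{\rm t}$. The image of $\gamma_s$, again written $\gamma_s$, generates an inertia group at $s$ and multiplies $\varepsilon_s^{\beta}$ by $e(\beta)$.

**(G2)** Let $X$ be the complement of finitely many disjoint sections in a smooth proper curve over $\mathcal O$. After enlarging $\mathcal O$, every Galois étale cover of the geometric generic fibre of $X$ of degree prime to $p$ extends to a finite étale cover of $X$.

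A *tame representation* will mean a continuous two-dimensional representation of $\Pi^{\rm t}$ over $\mathbb F_p$. A two-dimensional representation of $\Pi$ or $\Pi^{\rm t}$ has *exponents* $\beta,\beta'$ at $s$ if $\gamma_s$ has eigenvalues $e(\beta),e(\beta')$. This depends only on $\beta,\beta'$ modulo $\mathbb Z$.

## 3. Reduction to six eigenvalues

**Proposition 1.** *The cover $\varpi$ has good reduction if and only if there is a tame representation with exponents*
$$
\begin{array}{c|ccc}
s&0&1&\infty\\ \hline
\beta_s&0&0&1-\alpha_2\\
\beta'_s&\alpha_1+\alpha_2-1&\alpha_2+\alpha_3-1&\alpha_4
\end{array}\tag{1}
$$

*Proof.* **Monodromy.** We use the usual description of a Hurwitz space [V2, Chapters 9–10]. A fibre of $H(\mathbf a)$ consists of the tuples $(g_1,\dots,g_4)$ that generate $N$ and have product $1$ and multipliers $\zeta_i$, taken modulo conjugation. The loop $\gamma_0$ conjugates $g_1,g_2$ by $g_1g_2$. The loop $\gamma_1$ conjugates $g_2,g_3$ by $g_2g_3$. Each leaves the other two entries unchanged.

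For $i\le3$, write $g_i(z)=c_i+\zeta_i(z-c_i)$. The fixed points $c_1,c_2,c_3$ determine the tuple. The tuple generates $N$ exactly when they are not all equal: the multipliers generate $\mu$, and two of the $g_i$ with different fixed points have a nontrivial translation as commutator. So the fibre is
$$(V\setminus\{0\})/\mu,\qquad V=\mathbb F_p^3/\mathbb F_p(1,1,1).$$

Use the coordinates $u=c_1-c_2$ and $v=c_3-c_2$. The fixed point of $hg_ih^{-1}$ is $h(c_i)$, and
$$g_1g_2(c_2)=c_2+(1-\zeta_1)u,\qquad g_2g_3(c_2)=c_2+\zeta_2(1-\zeta_3)v.$$
Hence the monodromy is induced by the representation $\rho:\Pi\to\mathrm{GL}(V)$ sending $\gamma_0,\gamma_1$ to
$$
A=\begin{pmatrix}\zeta_1\zeta_2&0\\ \zeta_1-1&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&\zeta_2(\zeta_3-1)\\0&\zeta_2\zeta_3\end{pmatrix}.
$$
The product $AB$ has trace $\zeta_2+\zeta_1\zeta_2\zeta_3$ and determinant $\zeta_1\zeta_2^2\zeta_3$. Its eigenvalues are therefore $\zeta_2$ and $\zeta_4^{-1}$. Thus $\rho$ has the exponents (1).

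**Scalars.** Let $Y\to\mathbb P^1$ be the Galois cover defined by $\rho$. A linear map acts trivially on $(V\setminus\{0\})/\mu$ exactly when it is a scalar in $\mu$. So $Y\to\mathbb H$ is cyclic of degree dividing $m$.

If $\rho$ factors through $\Pi^{\rm t}$, then $\varpi$ has good reduction by (G1). Conversely, if $\varpi$ has good reduction, then (G2), applied to the smooth model of $\mathbb H$, shows that $Y\to\mathbb P^1$ has good reduction. Then $\rho$ factors through $\Pi^{\rm t}$.

**Rigidity.** It remains to show that every representation $\Pi\to\mathrm{GL}_2(\mathbb F_p)$ with the exponents (1) is isomorphic to $\rho$. Let $A',B'$ be the images of $\gamma_0,\gamma_1$. Choose a nonzero vector fixed by $B'$ and one fixed by $A'$. They are independent, because $1$ is not an eigenvalue of $A'B'$. In this basis,
$$
A'=\begin{pmatrix}\zeta_1\zeta_2&0\\ q&1\end{pmatrix},\qquad
B'=\begin{pmatrix}1&r\\0&\zeta_2\zeta_3\end{pmatrix}.
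$$
The equality $\operatorname{tr}A'B'=\operatorname{tr}AB$ gives $qr=\zeta_2(\zeta_1-1)(\zeta_3-1)\neq0$. Rescaling one basis vector now turns $(A',B')$ into $(A,B)$. ∎

With the opposite convention for the braid action, both moves are inverted and all exponents change sign. Proposition 1 is unaffected, since passing to the dual representation also changes all signs.

## 4. Nonexistence when $\sum\alpha_i=2$

**Proposition 2.** *If $\sum\alpha_i=2$, no tame representation has the exponents (1).*

*Proof.* The six rational numbers in (1) add up to $\sum\alpha_i-1=1$. The eight sums formed by taking one entry from each column are the numbers $\alpha_i$ and $1-\alpha_i$, for $i=1,\dots,4$. These are all positive. Hence
$$\sum_s(\beta_s+\beta_s')=1,\qquad \sum_s\min(\beta_s,\beta_s')>0.\tag{2}$$

Suppose $V$ is a tame representation with these exponents. Let $L/k(t)$ be the Galois extension it defines, with group $\Gamma\subset\mathrm{GL}(V)$. Let $W$ be the space of $\Gamma$-equivariant $\mathbb F_p$-linear maps $V\to L$.

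By Hilbert 90 for $\mathrm{GL}_2$, the space $W$ has a $k(t)$-basis $f_1,f_2$, and for any basis $w,w'$ of $V$,
$$\Delta=f_1(w)f_2(w')-f_1(w')f_2(w)\neq0.$$
Changing the basis of $V$, or applying an element of $\Gamma$, multiplies $\Delta$ by an element of $\mathbb F_p^\times$. In particular $\Delta^{p-1}\in k(t)^\times$.

For each $s\in\mathbb P^1(k)$, extend the valuation $\operatorname{ord}_s$ of $k(t)$ to $L$, and choose a basis $w_s,w_s'$ of $V$, as follows.

* For $s\in\{0,1,\infty\}$, take the extension belonging to the inertia generator $\gamma_s$. By tameness, $\gamma_s$ acts on $V$ with order prime to $p$, so it is diagonalizable. Take an eigenbasis with eigenvalues $e(\beta_s),e(\beta'_s)$.
* For every other $s$, take any extension and the basis $w,w'$, and put $\beta_s=\beta_s'=0$.

For $f\in W$, the vector
$$\Phi_s(f)=\bigl(\varepsilon_s^{-\beta_s}f(w_s),\ \varepsilon_s^{-\beta'_s}f(w_s')\bigr)$$
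is invariant under inertia, so it lies in $k((\varepsilon_s))^2$. The matrix of $\Phi_s$ in the basis $f_1,f_2$ has determinant of order $\operatorname{ord}_s\Delta-\beta_s-\beta'_s$. It lies in $\mathrm{GL}_2(k[[\varepsilon_s]])$ for almost all $s$.

The local conditions $\Phi_s(f)\in k[[\varepsilon_s]]^2$ therefore define a rank two vector bundle $E$ on $\mathbb P^1_k$ with generic fibre $W$. Since $\Delta^{p-1}\in k(t)^\times$, equation (2) gives
$$\deg E=\sum_s(\operatorname{ord}_s\Delta-\beta_s-\beta_s')=-1.$$

By Riemann–Roch, $h^0(E)\ge\deg E+2=1$. Let $f$ be a nonzero global section. By linearity, every value of $f:V\to L$ has order at least $\min(\beta_s,\beta'_s)$ at each $s$.

The product of the nonzero values of $f$ is $\Gamma$-invariant, so it lies in $k(t)^\times$. By (2), its divisor has positive degree. This is impossible. ∎

## 5. Existence when $\sum\alpha_i\ne2$

**Proposition 3.** *If $\sum\alpha_i$ is $1$ or $3$, there is a tame representation with the exponents (1).*

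Replacing every $\alpha_i$ by $1-\alpha_i$ negates the exponents modulo $\mathbb Z$. By passing to the dual representation, we may therefore assume $\sum\alpha_i=1$.

Put $b_i=(p-1)\alpha_i$. These are positive integers, and
$$d=b_1+b_2+b_3<p-1.$$
Working over $\mathbb F_p[x_1,x_2,x_3]$, define, for $c=(c_1,c_2,c_3)$,
$$
F(x)=\prod_{i=1}^3(x-x_i)^{b_i},\qquad
G_c(x)=\int_0^xF(y)\sum_{i=1}^3\frac{b_ic_i}{y-x_i}\,dy .
$$
The integrand is a polynomial of degree less than $d$, so it can be integrated term by term in characteristic $p$.

For $c=(1,1,1)$ we have $G_c=F-F(0)$. So the linear map
$$c\longmapsto\bigl(G_c(x_1),G_c(x_2),G_c(x_3)\bigr)$$
induces an endomorphism $M=M(x_1,x_2,x_3)$ of the space of triples modulo multiples of $(1,1,1)$.

For $\{i,j,l\}=\{1,2,3\}$, we may use $u=c_i-c_j$ and $v=c_l-c_j$ as coordinates on this space. Then $M$ is a $2\times2$ matrix whose entries are homogeneous polynomials of degree $d$.

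**Lemma 4.**

(a) *In these coordinates, the two entries in the first row of $M$ are divisible by $(x_i-x_j)^{b_i+b_j}$ and $(x_i-x_j)^{b_i+b_j+1}$, respectively.*

(b) *We have $\det M=C\prod_{i<j}(x_i-x_j)^{b_i+b_j}$ with $C\in\mathbb F_p^\times$.*

*Proof.* The two entries are
$$b_i\int_{x_j}^{x_i}\frac{F(x)}{x-x_i}\,dx\qquad\text{and}\qquad b_l\int_{x_j}^{x_i}\frac{F(x)}{x-x_l}\,dx.$$
Substituting $x=x_j+(x_i-x_j)y$ gives (a).

The determinant does not depend on the coordinates. By (a), it is divisible by the product in (b). Both are homogeneous of degree $2d$, so the quotient $C$ is a constant.

To see that $C\ne0$, specialize the $x_i$ to distinct elements of $k$ and suppose $Mc=0$. Subtracting a constant from $G_c$ gives a polynomial $G$ that vanishes at all three $x_i$. Its derivative is divisible by $(x-x_i)^{b_i-1}$, and $\deg G\le d<p$. So $G$ is divisible by each $(x-x_i)^{b_i}$, and hence $G=\kappa F$ with $\kappa\in k$. Comparing residues in $G'/F=\kappa F'/F$ gives $c=\kappa(1,1,1)$. Thus the specialized $M$ is injective. ∎

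*Proof of Proposition 3.* Consider the two equations
$$\begin{pmatrix}u^p\\v^p\end{pmatrix}=M(0,t,1)\begin{pmatrix}u\\v\end{pmatrix}.\tag{3}$$
Our coordinate changes are defined over $\mathbb F_p$, so this system does not depend on the choice of $(i,j,l)$.

Over any $\mathbb F_p$-algebra, a system of this shape with invertible matrix defines a finite étale cover of degree $p^2$. Indeed, the monomials $u^av^b$ with $0\le a,b<p$ form a basis of its coordinate ring, and its Jacobian matrix is minus the given matrix.

By Lemma 4(b), the system (3) is therefore finite étale over $U_k$. Its solutions in a separable closure of $k(t)$ form a two-dimensional $\mathbb F_p$-vector space with a Galois action unramified over $U_k$. We show that this representation is tame and has the exponents (1).

Fix $s\in\{0,1,\infty\}$ and write $\varepsilon=\varepsilon_s$. Choose $\{i,j\}$ and $h$ from the following table, whose last column uses homogeneity.
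$$
\begin{array}{c|ccc}
s&0&1&\infty\\\hline
M(0,t,1)&M(0,\varepsilon,1)&M(0,1+\varepsilon,1)&\varepsilon^{-d}M(0,1,\varepsilon)\\
\{i,j\}&\{1,2\}&\{2,3\}&\{1,3\}\\
h&0&0&d
\end{array}
$$
Put $n=b_i+b_j$. In all three cases, Lemma 4(a) gives
$$
M(0,t,1)=\varepsilon^{-h}\begin{pmatrix}\varepsilon^nP&\varepsilon^{n+1}Q\\R&S\end{pmatrix},\qquad P,Q,R,S\in k[\varepsilon].
$$
By Lemma 4(b), $\varepsilon^n(PS-\varepsilon QR)$ has order exactly $n$. Hence $P(0)S(0)\neq0$.

Put $\theta=n/(p-1)=\alpha_i+\alpha_j$ and $\eta=h/(p-1)$. The substitution
$$u=\varepsilon^{\theta-\eta}\tilde u,\qquad v=\varepsilon^{-\eta}\tilde v\tag{4}$$
turns (3) into
$$\tilde u^p=P\tilde u+\varepsilon^{1-\theta}Q\tilde v,\qquad \tilde v^p=\varepsilon^{\theta}R\tilde u+S\tilde v.$$
Since $0<\theta<1$, this system has coefficients in $k[[z]]$, where $z=\varepsilon^{1/(p-1)}$. Modulo $z$ it becomes
$$\tilde u^p=P(0)\tilde u,\qquad \tilde v^p=S(0)\tilde v.\tag{5}$$

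By Hensel's lemma, each of the $p^2$ solutions of (5) lifts uniquely to $k[[z]]^2$. So all solutions of (3) lie in $k((z))^2$, and the representation is tame at $s$.

The map $(u,v)\mapsto(\tilde u,\tilde v)\bmod z$ identifies the solution space of (3) with that of (5), which is a direct sum of two $\mathbb F_p$-lines. By (4), $\gamma_s$ acts on these lines by $e(\theta-\eta)$ and $e(-\eta)$. The exponents $(\theta-\eta,-\eta)$ at $0,1,\infty$ are thus
$$(\alpha_1+\alpha_2,\ 0),\qquad(\alpha_2+\alpha_3,\ 0),\qquad(-\alpha_2,\ \alpha_4-1).$$
Modulo $\mathbb Z$, these are the exponents (1). ∎

**Proof of the Theorem.** By Propositions 2 and 3, a tame representation with the exponents (1) exists exactly when $\sum\alpha_i\ne2$. Apply Proposition 1. ∎

**Example.** Let $p\ge5$, $m=p-1$ and $\mathbf a=(1,1,1,p-4)$. With $u=c_1-c_2$ and $v=c_3-c_2$, the system (3) reads
$$6u^p=t^2(t-3)\,u+t^3\,v,\qquad 6v^p=(t-1)^3\,u+(t-1)^2(t+2)\,v,$$
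and $\det M(0,t,1)=-t^2(t-1)^2/6$.

## 6. Sources of the ideas

The linear braid action in §3 appears in other coordinates in [V1] and [B1]. Rigidity in rank two goes back to Riemann. It is also used in [BW] to identify covers lifted from characteristic $p$.

The degree calculation in §4 is the one behind the Chevalley–Weil formula [CW]; see [Kan] for tame covers in characteristic $p$. The contradiction can be read as a failure of parabolic semistability in the sense of [MS].

Describing $\mathbb F_p$-representations by Frobenius equations is classical [Kat, §4.1]. Lemma 4(b) is a polynomial case of the determinant formula for hypergeometric integrals [Va1]; related formulas modulo $p$ are in [Va2].

All that is needed from the sources in this section has been proved above.
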